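# Franel's conjecture and the minimal recurrences of Apéry sums

Claude

*Autonomous unpublished manuscript*

## 1. The problem and the results

For integers $a\ge1$, $b\ge0$ and $x\ne0$, put
$$A(n)=\sum_{k=0}^n\binom nk^a\binom{n+k}k^b x^k .$$
A *recurrence of order $r$* is an identity $\sum_{i=0}^r c_i(n)A(n+i)=0$, valid for all large $n$, with $c_i\in\mathbb C(z)$ and $c_r\neq0$.

**Franel's conjecture** (1895, as formulated in [SZ]) says that the least order of a recurrence for $\sum_k\binom nk^a$ is $\lceil a/2\rceil$.

### Best previous results

- Stoll [St] proved that order $\lceil a/2\rceil$ suffices.
- Yuan, Lu and Schmidt [YLS] used congruences to prove that the order is at least $2$ for $a\ge3$.
- Straub and Zudilin [SZ] proved the lower bound $\lceil a/2\rceil$ for recurrences *obtained by creative telescoping*. They verified the conjecture by computer for $a\le20$ and left the general case open. The restriction matters, because for some sums creative telescoping misses the minimal recurrence.
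- For $b\ge1$, individual cases can be treated by computer. McIntosh [M] observed that the order is at least the algebraic degree of $\lim A(n+1)/A(n)$. For $x=1$, this gives only $1$ when $b=0$ and only $2$ when $a=b$.

I know of no later improvement. The literature is cited from memory.

### New results

Put $s=a+b$ and $y=(-1)^ax$. Throughout, we assume $x=1$ if $b=0$. We exclude $(a,b,x)=(1,1,-1)$, where $A(n)=(-1)^n$. Define
$$m=\begin{cases}\lceil a/2\rceil & b=0,\\ a+b & b\ge1,\ y\ne1,\\ a+b-1& b\ge1,\ y=1,\ a\ne b,\\ 2a-2 & a=b,\ y=1.\end{cases}$$

**Theorem 1.**

1. The least order of a recurrence for $A$ is exactly $m$. In particular, Franel's conjecture is true.
2. Every recurrence for $A$ is a telescoping recurrence.
3. The minimal recurrence operator $L$ is irreducible over $\mathbb C(z)$.

For example, when $x=1$ and $b\ge1$, a three-term recurrence exists only for the Delannoy numbers, $(a,b)=(1,1)$, and for Apéry's two sequences, $(2,1)$ and $(2,2)$.

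For Franel's sums we also rule out shorter nonlinear recurrences.

**Theorem 2.** Let $b=0$ and $a\ge2$. The difference Galois group of $L$ over $\mathbb C(z)$ is $\mathrm{GL}_m(\mathbb C)$. No nonzero complex polynomial $Q$ satisfies
$$Q\bigl(n,A(n),\dots,A(n+m-1)\bigr)=0\quad\text{for all large }n.$$

### The idea and its origin

Van Assche and Wolfs [VW] approximate Euler's constant using contour integrals of $K_n(t)x^t/\Gamma(t+1)$, where
$$K_n(t)=\left(\frac{n!}{t\,(1-t)_n}\right)^{a}\left(\frac{(t+1)_n}{n!}\right)^{b}$$
with $a=2$, and $(t)_n$ is the rising factorial. The leading Laurent coefficients at the multiple poles give a binomial sum. The next coefficients give a companion solution of the same recurrence, with controlled denominators. Their dual construction exchanges the two exponents.

We keep this kernel, drop the gamma factor, and allow poles of any order. In [VW] the denominators are a cost to be bounded. Here their exact $p$-adic size separates the solutions (§4). Expanding in $n$ as well as $t$ gives a descent argument that removes the telescoping restriction (§3). This descent is the main new step.

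For $b=0$, our companion sequences are those of [SZ]. The reduction in §2 is standard, in the style of Stoll and of Abramov–Petkovšek. The congruences are in the spirit of Lucas and Dwork.

## 2. The upper bound

Fix a value of $\log x$ and let
$$T(z,t)=\frac{\Gamma(z+1)^{a-b}\,\Gamma(z+t+1)^b}{\Gamma(t+1)^{s}\,\Gamma(z-t+1)^a}\,x^t .$$
Then $A(n)=\sum_{k\ge0}T(n,k)$, and
$$\frac{T(z,t+1)}{T(z,t)}=y\frac{(t-z)^a(t+z+1)^b}{(t+1)^s},\qquad
\frac{T(z+1,t)}{T(z,t)}=\frac{(z+1)^{a-b}(z+t+1)^b}{(z+1-t)^a}.\tag{1}$$
For integers $n\ge0$, the reflection formula gives
$$T(n,t)=\left(\frac{\sin\pi t}{\pi}\right)^a x^t\,K_n(t).\tag{2}$$
This function is entire in $t$. The factor in front of $K_n$ is multiplied by $y$ under $t\mapsto t+1$.

Let $S$ be the shift $z\mapsto z+1$, and let $\Delta f(t)=f(t+1)-f(t)$. Call a function *exact* if it equals $\Delta(CT)$ with $C\in\mathbb C(z,t)$. An operator $P=\sum c_i(z)S^i$ is a *telescoper* if $PT$ is exact. It *annihilates* a sequence $w$ if $(Pw)(n)=0$ for all large $n$. We identify sequences that agree for large $n$. Part 2 of Theorem 1 means that every annihilator of $A$ is a telescoper.

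Write
$$\langle R\rangle_n=\sum_{k=0}^nR(n,k)T(n,k).$$
Call $R$ *symmetric* if $R(z,z-t)=R(z,t)$. Put $s_0=s$ if $y\neq1$, and $s_0=s-1$ if $y=1$.

**Lemma 3.** There are $R_0,R_1,\ldots\in\mathbb Q(z)[t]$, of degree less than $s_0$ in $t$, such that:

- (a) $S^iT-R_iT$ is exact;
- (b) $A(n+i)=\langle R_i\rangle_n$ for large $n$;
- (c) if $b=0$, each $R_i$ is symmetric;
- (d) the $R_i$ span a space of dimension at most $m$ over $\mathbb Q(z)$.

*Proof.* For $g\in\mathbb Q(z)[t]$ we have $\Delta(t^sgT)=(\delta_zg)T$, where
$$\delta_zg=y(t-z)^a(t+z+1)^bg(t+1)-t^sg(t).$$
At a large integer $z=n$, the function $\Delta(t^sgT)$ sums to zero over $t=0,1,2,\dots$. So we may subtract such terms, and their shifts in $z$, when proving (a) and (b).

Given $R\in\mathbb Q(z)[t]$ and $i\ge1$, choose $g$ with $t^sg\equiv-R \pmod{(t-z-i)^a}$. Then $(t-z-i)^a$ divides $R-\delta_{z+i}g$. By (1),
$$(R-\delta_{z+i}g)\,T(z+i,t)\in\mathbb Q(z)[t]\;T(z+i-1,t).$$
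Iterating reduces $S^iT$ to a polynomial multiple of $T$.

If $y\ne1$, then $\delta_zt^d$ has degree $s+d$. If $y=1$, it has degree $s+d-1$, with leading coefficient $d+b+(b-a)z\ne0$. We can therefore reduce the degree below $s_0$. This proves (a) and (b).

Let $b=0$. Then $T(z+i,z-t)=T(z+i,t+i)$, which differs from $T(z+i,t)$ by an exact function. The substitution $t\mapsto z-t$ also preserves $T$ and exactness. Hence $R_i(z,z-t)$ satisfies (a) and (b) too, and averaging gives (c). Symmetric polynomials of degree less than $a$ form a space of dimension $\lceil a/2\rceil$, which gives (d).

For $b\ge1$ we have $s_0=m$, so (d) is immediate, unless $y=1$ and $a=b\ge2$. In that case, at $t=\infty$,
$$K_n(t)=(-1)^{an}t^{-a}\prod_{j=1}^n\left(\frac{1+j/t}{1-j/t}\right)^a=(-1)^{an}t^{-a}\sum_{j\ge0}\kappa_j(n)t^{-j}.$$
Here $\kappa_0=1$, and taking logarithms shows that each $\kappa_j$ is a polynomial over $\mathbb Q$.

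By (a) and (2), $K_{n+i}-R_i(n,t)K_n=\Delta H$ with $H$ rational. Neither $\Delta H$ nor $K_{n+i}$ has a $t^{-1}$ term at infinity. Therefore
$$\sum_{j=a-1}^{2a-2}\kappa_{j-a+1}(z)\,[t^j]R_i=0 .$$
This nontrivial linear condition lowers the dimension from $2a-1$ to $2a-2$. ∎

A linear dependence among $R_0,\dots,R_m$ now gives a nonzero annihilator of $A$ of order at most $m$.

## 3. Every recurrence telescopes

Call $R\in\mathbb Q[z,t]$ a *relation* if $\langle R\rangle_n=0$ for all large $n$.

**Proposition 4.** Let $R$ be a relation with $\deg_tR<s_0$. If $b=0$, assume also that $R$ is symmetric. Then $R=0$.

### Descent

Put
$$\tau_j(z,t)=\frac{T(z,t+j)}{T(z,t)}=y^j\frac{(t-z)_j^a\,(t+z+1)_j^b}{(t+1)_j^s}.$$
For a relation $R$ and a prime $p$, let
$$\Psi_p(z,t)=\sum_{j=0}^{p-1}R(z,t+j)\,\tau_j(z,t).$$
Fix integers $h$ and $n\ge1$, and let $p$ be large. Splitting $\langle R\rangle_{pn+h}$ into blocks of length $p$ gives
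$$\sum_{k=0}^nT(pn+h,pk)\,\Psi_p(pn+h,pk)=0.\tag{3}$$
By the theorems of Lucas and Fermat,
$$T(pn+h,pk)\equiv\begin{cases}T(n,k)&h\ge0,\\T(n-1,k)&h<0\end{cases}\pmod p.\tag{4}$$
Since $j!$ is a $p$-adic unit for $j<p$, the Taylor series of $\Psi_p(h+\varepsilon,\eta)$ lies in $\mathbb Z_p[[\varepsilon,\eta]]$. It converges to that function on $(p\mathbb Z_p)^2$.

Set $(h^*,\nu_h)=(h,a)$ if $h\ge0$, and $(h^*,\nu_h)=(-1-h,b)$ if $h<0$. Define
$$\Phi_h(\varepsilon,\eta)=\sum_{j=0}^{h^*}R(h+\varepsilon,\eta+j)\,\tau_j(h+\varepsilon,\eta)\in\mathbb Q[[\varepsilon,\eta]].$$
This series does not depend on $p$, and $\Phi_0=R$. The *order* of a series is the degree of its lowest nonzero homogeneous part, which we call its *leading form*.

**Lemma 5.** Suppose $\Phi_h$ has order $d<\nu_h$ and leading form $Q$. Then $Q(z,t)$ is a relation if $h\ge0$, and $Q(z+1,t)$ is a relation if $h<0$. If $b=0$ and $R$ is symmetric, then $Q$ is symmetric.

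*Proof.* For $j>h^*$, the series $\tau_j(h+\varepsilon,\eta)$ is divisible by $(\eta-\varepsilon)^a$ if $h\ge0$, and by $(\eta+\varepsilon)^b$ if $h<0$. Hence
$$\Psi_p(pn+h,pk)\equiv p^dQ(n,k)\pmod{p^{d+1}}.$$
Divide (3) by $p^d$ and use (4). For $h\ge0$, the fixed rational number $\sum_kQ(n,k)T(n,k)$ is divisible by every large prime, so it is zero. For $h<0$, the same holds for $\sum_kQ(n,k)T(n-1,k)$.

In the symmetric case,
$$T(h+\varepsilon,\eta)\,\Phi_h(\varepsilon,\eta)=\sum_{j=0}^h(RT)(h+\varepsilon,j+\eta)$$
is invariant under $\eta\mapsto\varepsilon-\eta$, as one sees by replacing $j$ with $h-j$. Its leading form is $Q$, because $T(h,0)=1$. ∎

### Proof of Proposition 4 for $b=0$

Suppose $R\ne0$. After dividing by a power of $z$, we have $R(0,t)\ne0$, so $R$ has order less than $a$. Lemma 5 with $h=0$ gives a nonzero homogeneous symmetric relation of degree less than $a$.

Replace $R$ by such a relation of least degree $d$. Since $A(n)>0$, we have $d\ge1$. By Lemma 5 and minimality,
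$$\Phi_1(\varepsilon,\eta)=R(1+\varepsilon,\eta)+R(1+\varepsilon,1+\eta)\left(\frac{1+\varepsilon-\eta}{1+\eta}\right)^a$$
has order at least $d$. Its constant term is $R(1,0)+R(1,1)=2R(1,1)$, so $R(1,1)=0$. Homogeneity now gives
$$\Phi_1(\eta,\eta)=(1+\eta)^d\,R\!\left(1,\frac{\eta}{1+\eta}\right)=O(\eta^d).$$
Thus $R(1,u)=cu^d$. But $c=R(1,1)=0$, a contradiction. ∎

### Proof of Proposition 4 for $b\ge1$

*Step 1: no nonzero relation has total degree less than $s$.*

Otherwise, let $R$ be one of least total degree $d$. Since $A(p-1)\equiv1\pmod p$ for every prime $p$, we have $d\ge1$. By Lemma 5, each $\Phi_h$ has order at least $\min(d,\nu_h)$.

We prove by induction that $R(z,k)=0$ for every integer $k\ge0$. Assume this for all smaller nonnegative integers. For $h=k$ and for $h=-1-k$,
$$\Phi_h(\varepsilon,0)=R(h+\varepsilon,k)\,\tau_k(h+\varepsilon,0),\qquad \tau_k(h,0)\ne0.$$
So $R(z,k)$ has at least $\min(d,a)+\min(d,b)>d$ zeros, counted with multiplicity. It therefore vanishes. This completes the induction and gives $R=0$, a contradiction.

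*Step 2: the same holds modulo large primes.*

Consider the linear forms $Q\mapsto\langle Q\rangle_n$, for $n\ge1$, on the polynomials of total degree less than $s$. They have integer coefficients, and by Step 1 they have no common nonzero zero. Choose finitely many of them, indexed by $n\in\mathcal N$, with nonzero determinant. For large $p$, these have no common nonzero zero over $\mathbb F_p$.

*Step 3: the general case.*

Let $R\ne0$ be a relation with $\deg_tR<s_0$. Again we may assume $R(0,t)\ne0$. By Lemma 5 and Step 1, $R$ has order at least $a$. So $R(0,t)=t^ag(t)$, with $g\ne0$ and $\deg g<s_0-a$.

Choose $G\in\mathbb Q[t]$ with $yG(t+1)-G(t)=g(t)$, taking $G(0)=0$ if $y=1$. In both cases $\deg G<b$. Since $\tau_j(0,t)=y^jt^a/(t+j)^a$,
$$\Psi_p(0,t)=t^a\bigl(y^pG(t+p)-G(t)\bigr).$$
Let $ct^i$ be the lowest nonzero term of $G$. For large $p$,
$$\Psi_p(0,pt)\equiv c\,p^{a+i}\,t^a\bigl(y(t+1)^i-t^i\bigr)\not\equiv0\pmod{p^{a+i+1}},$$
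because $y\ne1$ or $i\ge1$.

Let $v$ be the least valuation of a coefficient of the series $\Psi_p(pz,pt)$. We have just shown that $v\le a+i<s$. The coefficients of total degree $j$ are divisible by $p^j$. Hence $p^{-v}\Psi_p(pz,pt)$ reduces modulo $p$ to a nonzero polynomial $\bar Q$ of total degree less than $s$.

Equations (3) and (4) with $h=0$ give $\langle\bar Q\rangle_n=0$ in $\mathbb F_p$ for all $n\in\mathcal N$. This contradicts Step 2. ∎

### Proof of Theorem 1, part 2

Let $P=\sum c_iS^i$ annihilate $A$. Clear denominators and expand the coefficients in a basis of their $\mathbb Q$-span. Since $A$ is rational-valued, this reduces us to $c_i\in\mathbb Q[z]$.

By Lemma 3(b), $R=\sum c_iR_i$ becomes a relation once its denominator in $z$ is cleared. Proposition 4 gives $R=0$. By Lemma 3(a), $PT$ is exact. ∎

## 4. The companion sequences

In this section we assume $a\ge b$, so that $K_n$ vanishes at infinity.

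Let $f$ be a rational function whose poles lie at nonnegative integers and have order at most $a$. Write $f_{[j]}$ for its principal part at $j$. Define
$$(\Lambda f)(\eta)=\eta^a\sum_{0\le k\le j}y^k f_{[j]}(k+\eta),\qquad (\Lambda K_n)(\eta)=\sum_{l\ge0}B_l(n)\eta^l .$$
The numbers $B_l(n)$ are rational. We have $B_0=A$, because
$$y^j\lim_{\eta\to0}\eta^aK_n(j+\eta)=T(n,j).\tag{5}$$
For example, if $a=b=2$ and $x=1$, then $B_3=0,\,12,\,351/2,\dots$ is twice Apéry's numerator sequence for $\zeta(3)$.

Define $I\subset\{0,\dots,s-1\}$ to consist of:

- the even indices, if $b=0$;
- all indices, if $b\ge1$ and $y\ne1$;
- all indices except $a-1$, if $a>b\ge1$ and $y=1$;
- all indices except $a-1$ and $a$, if $a=b$ and $y=1$.

In every case $|I|=m$.

**Lemma 6.** Every telescoper annihilates $B_l$ for each $l\in I$.

*Proof.* Let $\sum c_iS^iT=\Delta(CT)$, and let $n$ be large. By (2),
$$f(t):=\sum_ic_i(n)K_{n+i}(t)=yH(t+1)-H(t),\qquad H(t)=C(n,t)K_n(t).\tag{6}$$
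Apply $H(t+1)=(H(t)+f(t))/y$ repeatedly, starting far to the left. This shows that $H$ has poles only at positive integers, of order at most $a$.

The number of poles of $C(n,t)$ is bounded independently of $n$. So $H$ vanishes to order at least $b$ at one of the points $-n,\dots,-1$. Since $f$ does so at all of these points, the same recursion gives $H(\eta)=O(\eta^b)$.

Let $H_\infty$ be the polynomial part of $H$. Since $f(\infty)=0$, we have $yH_\infty(t+1)=H_\infty(t)$. So $H_\infty$ is constant, and it is zero if $y\ne1$. It is also zero if $a>b$, since then $\deg K_n\to-\infty$.

Finally, $f_{[j]}(t)=yH_{[j+1]}(t+1)-H_{[j]}(t)$. The sum defining $\Lambda f$ therefore telescopes:
$$\Lambda f=-\eta^a\sum_{j\ge1}H_{[j]}(\eta)=\eta^a\bigl(H_\infty-H(\eta)\bigr)=H_\infty\eta^a+O(\eta^s).$$
All coefficients indexed by $I$ vanish. ∎

**Lemma 7.** $B_l(1)\ne0$ for each $l\in I$.

*Proof.* The function $K_1(t)=(1+t)^bt^{-a}(1-t)^{-a}$ is the sum of its two principal parts. Hence
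$$B_l(1)=\begin{cases}\alpha_l+(-1)^lx\beta_l&l<a,\\ \alpha_l&l\ge a,\end{cases}$$
where
$$\alpha_l=[\eta^l]\frac{(1+\eta)^b}{(1-\eta)^a}=\sum_{i=0}^b\binom bi[\eta^{l-i}](1-\eta)^{-a}>0,$$
$$\beta_l=[\eta^l]\frac{(2-\eta)^b}{(1-\eta)^a}=\sum_{i=0}^b\binom bi[\eta^{l}](1-\eta)^{i-a}.$$
All summands are nonnegative. This settles the cases $l\ge a$ and $b=0$.

Let $b\ge1$ and $l<a$. For $i\le l$, the ratio of the $i$-th summand of $\beta_l$ to that of $\alpha_l$ is $\binom{a-1}i/\binom li\ge1$. For $i>l$, the summand of $\alpha_l$ is zero. Thus $\beta_l\ge\alpha_l$.

If $l\le a-2$, the term $i=1$ makes this inequality strict, so $B_l(1)\neq0$ because $|x|\ge1$. If $l=a-1\in I$, then $y$ is an integer other than $0$ and $1$, so $B_l(1)=\alpha_l-y\beta_l\ne0$. ∎

**Lemma 8.** For $n,l\ge0$ and every prime $p>2n$, the number $p^lB_l(p+n)$ is $p$-integral, and
$$p^lB_l(p+n)\equiv B_l(1)\,A(n)\pmod p .$$

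*Proof.* Put $N=p+n$, so that $p$ divides $N!$ exactly once. For $0\le h<p$, let $f_h(t)=p^aK_N(h+pt)$. We separate the linear factors whose constant terms are divisible by $p$.

If $h>n$, the only pole of $K_N$ congruent to $h$ is $h$ itself. The polynomial $(h+pt+1)_N/N!$ has $p$-integral coefficients, and we get $f_h\in p^at^{-a}\mathbb Z_p[[t]]$.

If $h\le n$, the poles congruent to $h$ are $h$ and $h+p$. Exactly one of $h+1,\dots,h+N$ is divisible by $p$, namely $p$. So $f_h=K_1U_h$, where $U_h$ is a $p$-adic unit times a quotient of products of factors $c+pt$ with $p\nmid c$. The Taylor series of $U_h$ at $0$ and at $1$ are both $p$-integral and congruent to the constant $U_h(0)$. By (5),
$$y^hU_h(0)=T(N,h)\equiv T(n,h)\pmod p.$$

Write a pole of $K_N$ as $j=h+pj_1$, with $j_1\in\{0,1\}$. The principal part of $f_h$ at $j_1$ is $\sum_{r=1}^ac_{j,r}(t-j_1)^{-r}$, with $c_{j,r}\in\mathbb Z_p$. The $(k,j)$ term of $(\Lambda K_N)(p\eta)$ is
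$$\eta^ay^k\sum_{r=1}^ac_{j,r}\left(\eta+\frac{k-j}p\right)^{-r}\in\mathbb Z_p[[\eta]].$$
It vanishes modulo $p$ if $h>n$ or $p\nmid k-j$. In the remaining terms, $k=h+pk_1$ with $0\le k_1\le j_1\le1$, and $y^k\equiv y^hy^{k_1}$. Summing them gives
$$(\Lambda K_N)(p\eta)\equiv\sum_{h=0}^nT(n,h)\,(\Lambda K_1)(\eta)\pmod p.$$
Compare the coefficients of $\eta^l$. ∎

**Proposition 9.** The sequences $B_l$, $l\in I$, are linearly independent over $\mathbb C$. An operator that annihilates a nontrivial linear combination of them also annihilates $A$.

*Proof.* Let $P$ annihilate $w=\sum_{j\in I,\,j\le l}\gamma_jB_j$, where $l\in I$ and $\gamma_l=1$. We may assume that $P$ has polynomial coefficients. For any $\mathbb Q$-linear map $\phi:\mathbb C\to\mathbb Q$, applied coefficientwise,
$$\sum_j\phi(\gamma_jP)B_j=0.$$
Fix $n\ge0$, evaluate at $p+n$, and multiply by $p^l$. Lemma 8 gives
$$B_l(1)\,(\phi(P)A)(n)\equiv0\pmod p$$
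for every large prime $p$. By Lemma 7, $(\phi(P)A)(n)=0$. Since $\phi$ is arbitrary, $(PA)(n)=0$ for all $n\ge0$.

If $w$ were eventually zero, we could take $P=1$, contradicting $A(0)=1$. ∎

## 5. Completion of the proof of Theorem 1

Let $L$ be a nonzero annihilator of $A$ of least order. Its order is at most $m$ by §2, and it is a telescoper by §3. By minimality, its coefficient of $S^0$ is nonzero.

**The case $a\ge b$.** By Lemma 6 and Proposition 9, every nonzero telescoper has $m$ independent solutions, so its order is at least $m$. Thus $L$ has order $m$, and the $B_l$ with $l\in I$ form a basis of its solutions.

Suppose $L=L_1L_2$ with $0<\operatorname{ord}L_2<m$. The coefficient of $S^0$ in $L_2$ is nonzero, so $L_2$ has a solution that is not eventually zero. This solution also solves $L$. By Proposition 9, $L_2$ annihilates $A$, contradicting minimality.

**The case $a<b$.** By (1), the function $T(-1-z,t)$ has the same two shift quotients as the term with $a,b$ exchanged and the same $y$. Being a telescoper depends only on these quotients.

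Hence the automorphism $z\mapsto-1-z$, $S\mapsto S^{-1}$ of $\mathbb C(z)[S,S^{-1}]$ exchanges the telescopers of the two terms. Up to powers of $S$, it preserves orders and factorizations. The value of $m$ is also unchanged. By the first case, the minimal telescoper has order $m$ and is irreducible. Since $L$ is a telescoper of order at most $m$, the same holds for $L$. ∎

## 6. Proof of Theorem 2

Now $b=0$, $x=1$ and $a\ge2$. Take $L$ monic, with companion matrix $M(z)$. Let $\sigma$ be the shift on $\mathbb C(z)$ and on $\mathbb C((1/z))$. Let $\mathcal G\subset\mathrm{GL}(V)$, with $V=\mathbb C^m$, be the Galois group of $\sigma Y=MY$ over $\mathbb C(z)$.

We use the following standard facts of difference Galois theory [PS].

- **(G1)** The tensor category generated by the system is equivalent to the category of finite-dimensional algebraic representations of $\mathcal G$. In particular, the Galois group over $\mathbb C((1/z))$ is conjugate to a subgroup of $\mathcal G$.
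- **(G2)** The component group $\mathcal G/\mathcal G^0$ is finite cyclic.
- **(G3)** The group of a diagonal system $\sigma w_j=f_jw_j$ consists of the invertible matrices $\operatorname{diag}(d_j)$ such that $\prod d_j^{e_j}=1$ whenever $e\in\mathbb Z^m$ and $\prod f_j^{e_j}=\sigma(g)/g$ for some $g$ in the base field.
- **(G4)** The quotient of $\mathbb C(z)[Y,\det Y^{-1}]$ by a maximal $\sigma$-stable ideal has dimension $\dim\mathcal G$.

For $0\le j<m$, put $\rho_j=2\cos(\pi j/a)$ and $\lambda_j=(-1)^j\rho_j^a$. The $\rho_j$ are distinct positive algebraic integers.

### Step 1: $M(\infty)$ exists and has eigenvalues $\lambda_j$

Let
$$u_j(n)=\int_{\mathbb R}\binom nt^ae^{2\pi \mathrm ijt}\,dt.$$
For large $n$, the function $(\sin\pi t)^aH(t)$, with $H$ as in (6), is entire and integrable on $\mathbb R$. Integrating the telescoping identity against $e^{2\pi\mathrm ijt}$ gives $Lu_j=0$.

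Partial fractions in (2), with exponent $1$, give
$$\binom nt=\int_{-1/2}^{1/2}(1+e^{2\pi\mathrm i\xi})^ne^{-2\pi\mathrm it\xi}\,d\xi.$$
By Fourier inversion,
$$u_j(n)=(-1)^{jn}\int_{\substack{\xi_1+\dots+\xi_a=j\\|\xi_r|<1/2}}\Bigl(\prod_{r=1}^a2\cos\pi\xi_r\Bigr)^n d\xi_1\cdots d\xi_{a-1}.$$
The product is positive. By concavity of $\log\cos$, its maximum is $\rho_j^a$. Hence $u_j(n+1)/u_j(n)\to\lambda_j$.

The $m$ equations $(Lu_j)(n)/u_j(n)=0$ for the coefficients of $L$ therefore tend to a nonsingular Vandermonde system. So these coefficients tend to those of $\prod_j(X-\lambda_j)$.

### Step 2: in a suitable basis, $D=\operatorname{diag}(\lambda_j)$ lies in $\mathcal G$

After a constant conjugation, $M=D+O(1/z)$. The change of variables $1+C_rz^{-r}$ changes $M$ by $[C_r,D]z^{-r}+O(z^{-r-1})$. Since the $\lambda_j$ are distinct, successive changes diagonalize the system over $\mathbb C((1/z))$, with entries $f_j=\lambda_j+O(1/z)$.

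Every quotient $\sigma(g)/g$ is $1+O(1/z)$. So (G3) and (G1) give $D\in\mathcal G$.

### Step 3: $\mathcal G^0$ acts irreducibly

By Theorem 1 and (G1), $\mathcal G$ acts irreducibly. By Clifford's theorem, $V$ is semisimple under $\mathcal G^0$.

Suppose it is reducible. Then $\operatorname{End}_{\mathcal G^0}(V)$ has dimension greater than $1$. The cyclic group $\mathcal G/\mathcal G^0$ acts on this space and fixes only the scalars. An eigenvector for a nontrivial character $\chi$ gives $V\otimes\chi\cong V$, by Schur's lemma.

By (G1), $\chi$ corresponds to an equation $\sigma w=fw$ with $f^q=\sigma(g)/g$ for some $q\ge1$ and $g\in\mathbb C(z)^\times$. The orders of $f$ then sum to zero on each coset of $\mathbb Z$ in $\mathbb C$. Hence $f=\zeta\,\sigma(g_1)/g_1$, with $g_1$ rational and $\zeta^q=1$. Since $\chi$ is nontrivial, $\zeta\ne1$.

Thus $\sigma(C)M=\zeta MC$ for some $C\in\mathrm{GL}_m(\mathbb C(z))$. The leading coefficient $C_0\neq0$ of $C$ at infinity satisfies $C_0M(\infty)=\zeta M(\infty)C_0$. So $\lambda_j=\zeta\lambda_k$ for some $j,k$. This is impossible, because the $|\lambda_j|$ are distinct and nonzero.

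### Step 4: a multiplicatively isolated eigenvalue

We claim that there is an index $i$ such that
$$\rho_i\rho_k=\rho_j\rho_l\quad\Longrightarrow\quad i\in\{j,l\}.\tag{7}$$
Up to a root of unity, $\rho_j$ equals $1-\omega_j$, where $\omega_j=-e^{2\pi\mathrm ij/a}$. The $\omega_j$ are distinct and different from $1$, and no two are complex conjugates. For a $p$-adic valuation with $v(p)=1$, we have $v(1-\omega)=1/\varphi(p^r)$ if $\omega$ has order $p^r$. For the other roots of unity $\omega\neq1$, the valuation is $0$.

If $6\mid a$, take $p=3$ and $i=a/6$. Then $v(\rho_i)=1/2$, and all other $v(\rho_j)$ lie in $[0,1/6]$. This proves (7).

If $6\nmid a$, take $p=2$ and $i=0$. Then $v(\rho_0)=1$. All other $v(\rho_j)$ lie in $[0,1/2]$, with the value $1/2$ only for $\rho_j=\sqrt2$. A failure of (7) would force $\rho_j=\rho_l=\sqrt2$ and $\rho_k=1$. Then $4\mid a$ and $3\mid a$, a contradiction.

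### Step 5: the group

The Lie algebra $\mathfrak g$ of $\mathcal G$ is stable under conjugation by $D^2$. By (7), for $j\ne i$ the matrix unit $E_{ji}$ spans a full eigenspace of this conjugation. So $E_{ji}\in\mathfrak g$ as soon as some $X\in\mathfrak g$ has $X_{ji}\ne0$.

Let $J=\{i\}\cup\{j\ne i:E_{ji}\in\mathfrak g\}$. For $X\in\mathfrak g$ and $k\notin J$, we have $X_{ki}=0$. For $j\in J\setminus\{i\}$, we also have
$$X_{kj}=[X,E_{ji}]_{ki}=0.$$
Thus the coordinate subspace indexed by $J$ is $\mathfrak g$-stable. By Step 3 it is all of $V$, so $E_{ji}\in\mathfrak g$ for every $j\ne i$.

The same argument for the transposed algebra gives $E_{ij}\in\mathfrak g$. These matrices generate $\mathfrak{sl}_m$, so $\mathcal G\supset\mathrm{SL}_m$. Finally, $\det D$ is $2$ times an algebraic integer, so it is not a root of unity. Hence $\mathcal G=\mathrm{GL}_m$.

### Step 6: algebraic independence

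Extend $w_0=A$ to a basis $w_0,\dots,w_{m-1}$ of solutions of $L$. The substitution $Y_{ij}\mapsto w_j(n+i)$ maps $\mathbb C(z)[Y,\det Y^{-1}]$ to the ring of sequences modulo eventual equality. Its kernel is a proper $\sigma$-stable ideal.

By (G4) and $\dim\mathcal G=m^2$, every maximal $\sigma$-stable ideal is zero, so the kernel is zero. In particular, $A(n),\dots,A(n+m-1)$ are algebraically independent over $\mathbb C(n)$. ∎
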